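\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Multi-point Pad\'e and AAA approximants in the plane]{On multi-point Pad\'e and AAA approximants to P\'olya frequency series in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that diagonal multi-point Pad\'e approximants to an arbitrary non-rational P\'olya frequency series converge locally uniformly away from its poles whenever the interpolation points, real or complex, stay bounded, and we find exact asymptotics of the error. We deduce that, on any compact set free of poles, all AAA approximants of large degree are multi-point Pad\'e approximants, and that on a continuum the greedy algorithm is optimal up to a subexponential factor.
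\end{abstract}

\maketitle

\section{Introduction and Main Results}

Rational interpolants with free poles are much less predictable than interpolating polynomials. They can have spurious poles and diverge even when the interpolated function is entire \cite{Lu83}. Most theorems on their uniform convergence therefore require some positivity of the function, together with interpolation points that respect it, see \cite{BGM}. The AAA algorithm \cite{NST,NT}, on the other hand, is used on all kinds of sets in the complex plane, where no positivity is in sight. We begin by describing both constructions.

Let \(F=P/Q\), where \(P\) and \(Q\) are entire functions without common zeros. Given nodes \(z_0,\ldots,z_{2n}\in\C\), not necessarily distinct, there are polynomials \(P_n,Q_n\) of degree at most \(n\), not both zero, such that
\begin{equation}\label{pade}
\frac{Q_nP-P_nQ}{V_n}\ \text{ is entire}, \qquad V_n(z):=\prod_{i=0}^{2n}(z-z_i).
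\end{equation}
If \((\widetilde P_n,\widetilde Q_n)\) is another such pair, then \(P_n\widetilde Q_n-\widetilde P_nQ_n\) is divisible by \(V_n\) and hence vanishes. Thus, \(R_n:=P_n/Q_n\) depends only on \(F\) and the nodes. It is called the \emph{multi-point Pad\'e approximant}. When no node is a pole of \(F\), \eqref{pade} means that \(Q_nF-P_n\) vanishes at the nodes, counting multiplicities.

Next, let \(E\subset\C\) be a compact set containing no poles of \(F\). Take distinct support points and a finite positive Borel measure,
\begin{equation}\label{data}
T_n=\{t_0,\ldots,t_n\}\subset E,\qquad \operatorname{supp}\nu_n\subseteq E,\qquad \#\operatorname{supp}\nu_n\geq n+1.
\end{equation}
The corresponding \emph{AAA approximant} is
\[
\left(\sum_{k=0}^n\frac{w_kF(t_k)}{z-t_k}\right)\Big/\left(\sum_{k=0}^n\frac{w_k}{z-t_k}\right),
\]
where the weights \(w=(w_0,\ldots,w_n)\in\C^{n+1}\) form a unit vector that minimizes
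\begin{equation}\label{rayleigh}
\mathcal R(w):=\frac1{\|w\|^2}\int\Big|\sum_{k=0}^nw_kK_F(z,t_k)\Big|^2d\nu_n(z),\qquad K_F(z,t):=\frac{F(z)-F(t)}{z-t}.
\end{equation}
In the \emph{greedy} algorithm, \(t_{n+1}\) is a point of \(E\) where the error of the approximant with support points \(t_0,\ldots,t_n\) is largest.

Denisov and Yattselev \cite{DY} recently connected the two constructions. They showed that every AAA approximant to a non-rational Nevanlinna--Pick function or P\'olya frequency series is a multi-point Pad\'e approximant, provided \(E\) is a suitable real interval. For a P\'olya frequency series, the interval has to lie between the largest zero and the smallest pole. Their proof uses sign-regularity of \(K_F\) and is tied to the real line. Moreover, they could conclude convergence for a P\'olya frequency series only when it has finitely many zeros and poles. As they point out, no convergence theorem for multi-point Pad\'e approximants was available for the whole class, even with real nodes. This leads to the following question:
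\smallskip

\emph{Do multi-point Pad\'e and AAA approximants converge for every P\'olya frequency series, and does this require real data?}
\smallskip

\noindent We show that they converge for the whole class and that the data can be complex.

Recall that the P\'olya frequency series, that is, the generating functions of totally positive sequences, are described by the theorem of Schoenberg and Edrei \cite{Ed}. After a translation of the variable and a multiplication by a constant, which commute with both constructions above, they take the form
\begin{equation}\label{PFS}
F(z)=e^{\gamma z}\prod_{i=1}^\infty\frac{1+\alpha_iz}{1-\beta_iz},\qquad \gamma,\alpha_i,\beta_i\geq0,\quad\sum_i(\alpha_i+\beta_i)<\infty.
\end{equation}
Our results hold when \(F\) belongs to one of the following two classes.
\begin{itemize}
\item[(i)] \(F(z)=\sum_kc_kz^k\) is given by \eqref{PFS} and is not rational. In this case we put
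\[
P(z):=e^{\gamma z/2}\prod_i(1+\alpha_iz),\qquad Q(z):=e^{-\gamma z/2}\prod_i(1-\beta_iz),
\]
\[
h_n:=(-1)^n\frac{D(n+1,n+1)}{D(n,n)},\qquad D(m,n):=\det(c_{m+i-j})_{i,j=1}^n,
\]
where \(c_k=0\) for \(k<0\) and \(D(m,0)=1\).
\item[(ii)] \(F\) is given by a continued fraction
\begin{equation}\label{CF}
F(z)=F(0)+\cfrac{h_0z}{1-b_0z-\cfrac{a_1z^2}{1-b_1z-\cfrac{a_2z^2}{1-b_2z-\cdots}}}
\end{equation}
with complex coefficients such that \(h_0\neq0\), all \(a_j\neq0\), and
\begin{equation}\label{H}
j^2a_j\to a\in\C,\qquad jb_j\to0,\qquad \sum_jb_j\ \text{ converges}.
\end{equation}
In this case \(h_n:=h_0a_1\cdots a_n\), while \(P\) and \(Q\) are the limits of the numerators and denominators of the convergents, see Proposition~\ref{prop:cf}.
\end{itemize}
The second class involves no positivity. It contains, for example, \(\tan z\) and the quotients of Bessel functions \(J_{\lambda+1}(z)/J_\lambda(z)\) with non-real \(\lambda\). We prove in Section~\ref{sec:toeplitz} that it also contains the first class, with the same \(P\), \(Q\), and \(h_n\).

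\begin{theorem}\label{thm:pade}
Let \(F\) be as in {\rm(i)} or {\rm(ii)} and let \(\rho>0\). For all sufficiently large \(n\) and all nodes \(z_0,\ldots,z_{2n}\) in the disk \(\{|z|\leq\rho\}\), the solution of \eqref{pade} is unique up to a constant factor and \(R_n\) has degree exactly \(n\). The solution can be normalized by \(Q_n(0)=1\), and then
\begin{equation}\label{limits}
P_n\to P,\qquad Q_n\to Q,\qquad \frac{Q_nP-P_nQ}{h_nV_n}\to1
\end{equation}
locally uniformly in \(\C\) and uniformly with respect to the nodes. In particular, \(R_n\to F\), and
\begin{equation}\label{error}
F(z)-R_n(z)=(1+o(1))\,\frac{h_nV_n(z)}{Q^2(z)}
\end{equation}
uniformly on compact sets that contain no poles of \(F\).
\end{theorem}

Notice that \(h_n\) does not depend on the nodes. For \eqref{PFS} it satisfies \(n^2|h_n|^{1/n}\to(e\gamma/4)^2\), see Proposition~\ref{prop:ab}.

When all the nodes are at the origin, convergence for the class (i) is the theorem of Arms and Edrei \cite{AE}, which also covers non-diagonal sequences and which we use below. Baratchart, Saff, and Wielonsky \cite{BSW} treated real nodes for the exponential function and its products with rational functions. Complex nodes were studied for the exponential function by Wielonsky \cite{W01,W04} and by Claeys and Wielonsky \cite{CW}. The last paper even allows the nodes to grow like \(n^{1-\epsilon}\), which we do not. Lubinsky \cite{Lu19} proved convergence with bounded complex nodes for entire functions whose Taylor coefficients decay smoothly and very rapidly.

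Our second result carries the connection found in \cite{DY} into the complex plane.

\begin{theorem}\label{thm:aaa}
Let \(F\) be as in {\rm(i)} or {\rm(ii)}, let \(E\subset\C\) be a compact set without poles of \(F\), and let \(\epsilon>0\). For all sufficiently large \(n\) and every pair \((\nu_n,T_n)\) as in \eqref{data}, the AAA weights are non-zero and unique up to a common unimodular factor. The AAA approximant is the multi-point Pad\'e approximant whose nodes are \(t_0,\ldots,t_n\) and \(n\) further points lying within distance \(\epsilon\) of the convex hull of \(E\). Consequently, it satisfies \eqref{limits} and \eqref{error} uniformly with respect to \((\nu_n,T_n)\).
\end{theorem}

Thus, AAA approximants of large degree have no spurious poles in any fixed disk, however the support points and the measure are chosen. Unlike the theorem of \cite{DY}, which holds for every degree, Theorem~\ref{thm:aaa} is asymptotic.

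Formula \eqref{error} also shows how the greedy algorithm compares with best approximation. Write \(\|\cdot\|_E\) for the supremum norm on \(E\), \(\cp E\) for the logarithmic capacity, and \(\mathcal E_n(F,E)\) for the infimum of \(\|F-r\|_E\) over all rational functions \(r\) of degree at most \(n\).

\begin{corollary}\label{cor:greedy}
In the setting of Theorem~\ref{thm:aaa}, assume that \(E\) is connected and is not a point. Let \(\nu_n\) be probability measures on \(E\) such that \(\|p\|_E\leq e^{o(n)}\|p\|_{L^2(\nu_n)}\) uniformly over polynomials of degree at most \(n\) (the equilibrium measure of \(E\) is an example). Let \(t_0,t_1,\ldots\) be distinct points of \(E\) that obey the greedy rule from some step on. Then, the AAA approximants \(R_n\) satisfy
\[
\lim_{n\to\infty}\left(\frac{\|F-R_n\|_E}{|h_n|}\right)^{1/2n}=\lim_{n\to\infty}\left(\frac{\mathcal E_n(F,E)}{|h_n|}\right)^{1/2n}=\cp E.
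\]
In particular, \(\|F-R_n\|_E\leq e^{o(n)}\mathcal E_n(F,E)\).
\end{corollary}

On an interval one gets exact asymptotics of the best error. For \(F(z)=e^z\), the next formula is the diagonal case of Meinardus' conjecture, proved by Braess \cite{Br}.

\begin{corollary}\label{cor:best}
Let \(F\) be as in {\rm(i)} and let \(I=[x_1,x_2]\) contain no poles of \(F\). The error of best uniform approximation to \(F\) on \(I\) by real rational functions of degree at most \(n\) equals
\[
(2+o(1))\,|h_n|\left(\frac{x_2-x_1}4\right)^{2n+1}\exp\left(-\frac2\pi\int_I\frac{\log|Q(x)|\,dx}{\sqrt{(x-x_1)(x_2-x)}}\right).
\]
\end{corollary}

The proofs have two independent parts. In Section~\ref{sec:matrices} we show that, under \eqref{H}, a certain polynomial of the tridiagonal matrix associated with \eqref{CF} has an invertible tail. This is what allows us to move the nodes away from the origin. In Section~\ref{sec:toeplitz} we prove a concavity property of the Pad\'e table of a P\'olya frequency series, from which \eqref{H} follows.

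\section{Continued Fractions and Tridiagonal Matrices}\label{sec:matrices}

Throughout this section we assume \eqref{H}. The convergents \(p_j/q_j\) of \eqref{CF} are defined by \(p_0=F(0)\), \(q_0=1\), \(p_1=(1-b_0z)p_0+h_0z\), \(q_1=1-b_0z\), and the recurrence
\begin{equation}\label{rec}
y_{j+1}=(1-b_jz)y_j-a_jz^2y_{j-1},\qquad j\geq1.
\end{equation}
By induction, \(q_jp_{j+1}-p_jq_{j+1}=h_jz^{2j+1}\). Statements of the following kind are classical in the theory of continued fractions, and we include the short proof.

\begin{proposition}\label{prop:cf}
The polynomials \(p_j\) and \(q_j\) converge locally uniformly in \(\C\) to entire functions \(P\) and \(Q\) without common zeros. Moreover,
\begin{equation}\label{ej}
q_jP-p_jQ=h_jz^{2j+1}e_j(z),
\end{equation}
where the functions \(e_j\) are entire and tend to \(1\) locally uniformly.
\end{proposition}
\begin{proof}
All the estimates are uniform on a fixed disk. Since \(\sum b_i\) converges and \(\sum|b_i|^2<\infty\), the products \(\Pi_{j,k}:=\prod_{j<i<k}(1-b_iz)\) converge as \(k\to\infty\), and \(\sup_k|\Pi_{j,k}-1|\to0\) as \(j\to\infty\). Fix a large \(j\) and let \((y_k)_{k\geq j}\) satisfy \eqref{rec}. Then, \(\tilde y_k:=y_k/\Pi_{j,k}\) obeys
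\[
|\tilde y_{k+1}-\tilde y_k|\leq C|a_k||\tilde y_{k-1}|,\qquad k>j.
\]
As \(\sum|a_k|<\infty\), it follows that \(y_k\) converges and
\[
\big|\lim_ky_k-y_{j+1}\big|\leq\epsilon_j\max\{|y_j|,|y_{j+1}|\},\qquad \epsilon_j\to0.
\]
Applied to \(p_k\) and \(q_k\), this gives \(P\) and \(Q\). Applied to \(y_k=(q_jp_k-p_jq_k)/(h_jz^{2j+1})\), for which \(y_j=0\) and \(y_{j+1}=1\), it gives \eqref{ej} with \(e_j\to1\). Finally, \(Q(0)=1\), and at any \(z\neq0\) the right-hand side of \eqref{ej} is non-zero for large \(j\). Hence, \(P\) and \(Q\) have no common zeros.
\end{proof}

Let \(J=(J_{j,k})_{j,k\geq0}\) be the tridiagonal matrix with the entries
\[
J_{j,j+1}=\frac1{j+1},\qquad J_{j,j}=b_j,\qquad J_{j,j-1}=ja_j,
\]
and set
\begin{equation}\label{gj}
g_j(z):=j!\,z^{-j}(q_jP-p_jQ)(z)=j!\,h_jz^{j+1}e_j(z).
\end{equation}
For the column vector \(g=(g_j)_{j\geq0}\), the recurrence \eqref{rec} and its initial conditions read
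\begin{equation}\label{eigen}
z^{-1}g=Jg+h_0Q(z)\,(1,0,0,\ldots)^{\mathsf T}.
\end{equation}
To given nodes \(z_0,\ldots,z_{2n}\) we attach the banded matrix
\[
M:=\prod_{i=0}^{2n}(I-z_iJ).
\]
Encoding a polynomial change of weight by a polynomial of a Jacobi matrix is a standard device, see \cite{Ga}. Comparing functions of a recurrence matrix with Toeplitz operators is also the idea behind \cite{BD}. In our case the degree of the polynomial grows with \(n\), but this is balanced by the entries of \(J\) being of size \(1/n\) in the relevant rows.

\begin{proposition}\label{prop:matrix}
Let \(\rho>0\). For all sufficiently large \(n\) and all nodes in \(\{|z|\leq\rho\}\), there is a row vector \(x\in\ell^1\), depending continuously on the nodes, such that \(x_j=0\) for \(j<n\) and \(y:=xM\) satisfies
\[
y_n=1,\qquad y_k=0,\quad k>n.
\]
Moreover, \(\|x\|_1+\|y\|_1=O(1)\) and \(x_n\to1\), uniformly with respect to the nodes.
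\end{proposition}
\begin{proof}
We measure a matrix by the supremum of the \(\ell^1\)-norms of its rows, which is its operator norm on row vectors from \(\ell^1\). All the error terms below are uniform with respect to the nodes and the row index \(j\geq n\).

We first find the asymptotics of the rows of \(M=\sum_k(-1)^k\sigma_kJ^k\). Here \(\sigma_k\) is the \(k\)-th elementary symmetric polynomial of the nodes, so \(|\sigma_k|\leq\binom{2n+1}k\rho^k\). By \eqref{H}, the \(i\)-th row of \(J\) has norm at most \(C/(i+1)\). Hence, the \(j\)-th row of \(J^k\) has norm at most
\[
\prod_{i=0}^{k-1}\frac C{\max\{j-i,0\}+1}.
\]
If \(k\leq j/2\), then the \(j\)-th row of \(\sigma_kJ^k\) has norm at most \((6C\rho)^k/k!\). All the terms with \(k>j/2\) together contribute at most
\[
(1+C\rho)^{2n+1}(2/n)^{\lfloor n/2\rfloor}=o(1).
\]
For fixed \(k\) we have \(\sigma_k=\sigma_1^k/k!+O(n^{k-1})\). Also, by \eqref{H}, the entry of \(j^kJ^k\) in position \((j,j+i)\) tends to the coefficient of \(\zeta^i\) in \((\zeta+a/\zeta)^k\) as \(j\to\infty\). Therefore, up to an error \(o(1)\) in \(\ell^1\), the entries \(M_{j,j+i}\) of the \(j\)-th row are the Laurent coefficients of
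\begin{equation}\label{symbol}
e^{-s_j(\zeta+a/\zeta)}=\varphi_j^+(\zeta)\varphi_j^-(\zeta),\qquad \varphi_j^+:=e^{-s_j\zeta},\quad\varphi_j^-:=e^{-s_ja/\zeta},\quad s_j:=\frac{\sigma_1}j.
\end{equation}
Observe that \(|s_j|\leq3\rho\) and \(|s_i-s_j|\leq3\rho|i-j|/n\) for \(i,j\geq n\). In particular, the rows of \(M\) with \(j\geq n\) have bounded norms.

Next, we invert the tail \(B:=(M_{j,k})_{j,k\geq n}\) by an approximate Wiener--Hopf factorization. For a family of Laurent series \(\varphi_j(\zeta)=\sum_i\varphi_{j,i}\zeta^i\), \(j\geq n\), put \(\mathcal T(\varphi):=(\varphi_{j,k-j})_{j,k\geq n}\). Let \(\varphi\) and \(\psi\) be among the families \(\varphi^\pm\), \(1/\varphi^\pm\), and suppose that \(\varphi\) has no negative powers of \(\zeta\) or \(\psi\) has no positive ones. We claim that
\begin{equation}\label{product}
\mathcal T(\varphi)\mathcal T(\psi)=\mathcal T(\varphi\psi)+O(1/n).
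\end{equation}
Indeed, the \((j,k)\) entry of the product is \(\sum_{i\geq n}\varphi_{j,i-j}\psi_{i,k-i}\). Replacing \(\psi_i\) by \(\psi_j\) changes the \(j\)-th row by at most \(Cn^{-1}\sum_i|i-j||\varphi_{j,i-j}|=O(1/n)\). After this replacement, the sum can be extended to \(i<n\), since the added terms vanish by our assumption on \(\varphi\) and \(\psi\). The extended sum is the \((j,k)\) entry of \(\mathcal T(\varphi\psi)\).

By \eqref{symbol} and \eqref{product}, \(B=\mathcal T(\varphi^+)\mathcal T(\varphi^-)+o(1)\), and \(\mathcal T(1/\varphi^\pm)\) is a two-sided inverse of \(\mathcal T(\varphi^\pm)\) up to \(O(1/n)\). All these matrices have bounded norms. Hence, \(B\) is invertible for large \(n\) and
\[
B^{-1}=\mathcal T(1/\varphi^-)\mathcal T(1/\varphi^+)+o(1).
\]
The two factors are lower and upper triangular, respectively, with ones on the diagonal, so the upper left entry of their product is \(1\). It remains to let \((x_j)_{j\geq n}\) be the top row of \(B^{-1}\).
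\end{proof}

\section{Toeplitz Determinants}\label{sec:toeplitz}

In this section \(F\) is a non-rational function of the form \eqref{PFS}. It is known that \(D(m,n)>0\) for all \(m,n\geq0\), see \cite[p.~87]{Ed} and \cite{AE}. Say that a pair of polynomials \((p,q)\) has \emph{type} \((m,n)\) if \(\deg p\leq m\) and \(\deg q\leq n\), and that it has \emph{order} \(k\) if \(qF-p=O(z^k)\). Since the determinants do not vanish, the pairs of type \((m,n)\) and order \(m+n+1\) are the multiples of a single pair \(\pi_{m,n}=(p_{m,n},q_{m,n})\) with \(q_{m,n}(0)=1\). The classical determinantal formulas \cite[Chapter~1]{BGM} give
\begin{equation}\label{leading}
\frac{D(m,n+1)}{D(m,n)},\qquad(-1)^n\frac{D(m+1,n)}{D(m,n)},\qquad(-1)^n\frac{D(m+1,n+1)}{D(m,n)}
\end{equation}
for the coefficients of \(z^m\) in \(p_{m,n}\), of \(z^n\) in \(q_{m,n}\), and of \(z^{m+n+1}\) in \(q_{m,n}F-p_{m,n}\), respectively. We study the array
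\[
A(m,n):=-q_{m,n}^\prime(0),
\]
for which \(A(m,0)=0\), and \(A(0,n)=c_1\) when \(n\geq1\). Its increments are denoted by
\[
u(m,n):=A(m,n)-A(m,n-1),\qquad v(m,n):=A(m-1,n)-A(m,n),\qquad m,n\geq1.
\]

Let \(m,n\geq1\) and let \((p,q)\) be a pair of type \((m,n)\) and order \(m+n\) with \(q(0)=1\). Its difference with \(\pi_{m,n-1}\) is \(z\) times a pair of type \((m-1,n-1)\) and order \(m+n-1\). Therefore,
\begin{equation}\label{pencil}
(p,q)=\pi_{m,n-1}-s\,z\,\pi_{m-1,n-1},\qquad s=-q^\prime(0)-A(m,n-1).
\end{equation}
In particular, we have the Frobenius identities
\begin{equation}\label{frob}
\pi_{m,n}=\pi_{m,n-1}-u(m,n)z\,\pi_{m-1,n-1},\qquad\pi_{m-1,n}=\pi_{m,n}-v(m,n)z\,\pi_{m-1,n-1}.
\end{equation}
Comparing the leading coefficients of the denominators in the first identity and of the numerators in the second one, we get from \eqref{leading} that
\begin{equation}\label{uv}
u(m,n)=\frac{D(m+1,n)D(m-1,n-1)}{D(m,n)D(m,n-1)},\qquad v(m,n)=\frac{D(m,n+1)D(m-1,n-1)}{D(m,n)D(m-1,n)}.
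\end{equation}
Hence, \(u\) and \(v\) are positive, and they satisfy a rhombus rule of the quotient-difference algorithm:
\begin{equation}\label{rhombus}
\frac{u(m,n+1)}{u(m,n)}=\frac{v(m+1,n)}{v(m,n)}.
\end{equation}
The main point of this section is that the ratio in \eqref{rhombus} never exceeds \(1\).

\begin{proposition}\label{prop:concave}
For every non-rational function \eqref{PFS}, the array \(A(m,n)\) is concave in \(n\) and convex in \(m\). That is,
\begin{equation}\label{concave}
u(m,n+1)\leq u(m,n)\quad\text{and}\quad v(m+1,n)\leq v(m,n),\qquad m,n\geq1.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{rhombus}, the two inequalities are equivalent. They hold for \(F(z)=e^{\gamma z}\), \(\gamma>0\), because in this case \(A(m,n)=\gamma n/(m+n)\).

Next, suppose that they hold for \(F\). We show that they hold for \(\widetilde F(z):=F(z)/(1-\beta z)\), \(\beta>0\), marking the objects attached to \(\widetilde F\) with a tilde. More precisely, we prove by induction on \(m\geq0\) that \(\widetilde A(m,\cdot)\) is concave and
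\begin{equation}\label{induction}
\widetilde A(m,n)\geq A(m,n),\qquad\widetilde A(m,n)\geq A(m,n-1)+\beta,\qquad n\geq1.
\end{equation}
This is clear for \(m=0\), since \(\widetilde A(0,0)=0\) and \(\widetilde A(0,n)=c_1+\beta\) for \(n\geq1\). Let \(m\geq1\) and put
\[
u_n:=u(m,n),\qquad s_n:=\widetilde A(m-1,n)-A(m,n-1),\qquad n\geq1.
\]
The induction hypothesis and the inequality \(A(m-1,\cdot)\geq A(m,\cdot)\) yield
\begin{equation}\label{sn}
s_n\geq u_n\quad\text{and}\quad s_n\geq\beta.
\end{equation}

The pair \(X:=((1-\beta z)\tilde p_{m-1,n},\tilde q_{m-1,n})\) has type \((m,n)\) and order \(m+n\) with respect to \(F\). By \eqref{pencil}, \(X=\pi_{m,n-1}-s_nz\,\pi_{m-1,n-1}\). With \(\theta:=u_n/s_n\), we get from \eqref{frob} that
\[
\theta X+(1-\theta)(1-\beta z)\pi_{m,n-1}=\pi_{m,n}-(1-\theta)\beta z\,\pi_{m,n-1}.
\]
The right-hand side has order \(m+n+1\), and its second component has degree at most \(n\) and equals \(1\) at the origin. The first component of the left-hand side is \(1-\beta z\) times a polynomial of degree at most \(m\). Thus, both sides are equal to \(((1-\beta z)\tilde p_{m,n},\tilde q_{m,n})\), and
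\begin{equation}\label{insertion}
\widetilde A(m,n)=A(m,n)+\beta\Big(1-\frac{u_n}{s_n}\Big)=A(m,n-1)+\beta+u_n\Big(1-\frac\beta{s_n}\Big).
\end{equation}
Together with \eqref{sn}, this proves \eqref{induction}.

To prove concavity, set \(u_0:=s_0:=u_1\), so that the first equality in \eqref{insertion} holds for \(n=0\) as well. For \(n\geq1\), the second difference of \(\widetilde A(m,\cdot)\) at \(n\) equals
\begin{equation}\label{second}
(u_{n+1}-u_n)\Big(1-\frac\beta{s_{n+1}}\Big)-\beta\left(\frac{u_n}{s_{n+1}}-\frac{2u_n}{s_n}+\frac{u_{n-1}}{s_{n-1}}\right).
\end{equation}
The first term is non-positive by \eqref{concave} for \(F\) and \eqref{sn}. Put \(s^\prime:=s_{n-1}-u_{n-1}+u_n\). As \(s_{n-1}\geq u_{n-1}\geq u_n>0\), we have \(s^\prime>0\) and \(u_{n-1}/s_{n-1}\geq u_n/s^\prime\). Concavity of \(\widetilde A(m-1,\cdot)\) gives \(s_{n+1}-2s_n+s_{n-1}\leq u_{n-1}-u_n\), that is, \(s_{n+1}+s^\prime\leq2s_n\). Hence,
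\[
\frac{u_n}{s_{n+1}}+\frac{u_{n-1}}{s_{n-1}}\geq u_n\Big(\frac1{s_{n+1}}+\frac1{s^\prime}\Big)\geq\frac{4u_n}{s_{n+1}+s^\prime}\geq\frac{2u_n}{s_n}.
\]
So \eqref{second} is non-positive, which completes the induction.

Now consider \(F^*(z):=1/F(-z)\), which is given by \eqref{PFS} with the \(\alpha_i\) and \(\beta_i\) interchanged. Its denominator of type \((n,m)\) is \(p_{m,n}(-z)\). Therefore, \(A^*(n,m)=c_1-A(m,n)\) when \(m+n\geq1\), and \(u^*(n,m)=v(m,n)\). Thus, \eqref{concave} holds for \(F\) if and only if it holds for \(F^*\). It follows that multiplication by \(1+\alpha z\), \(\alpha>0\), also preserves \eqref{concave}. We conclude that \eqref{concave} is valid for
\[
e^{(\gamma+1/k)z}\prod_{i=1}^k\frac{1+\alpha_iz}{1-\beta_iz},\qquad k\geq1.
\]
Letting \(k\to\infty\) in \eqref{uv} proves it for \(F\).
\end{proof}

The theorem of Arms and Edrei \cite{AE} states that if \(m,n\to\infty\) and \(m/n\to\tau\in(0,\infty)\), then
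\begin{equation}\label{AE}
p_{m,n}(z)\to e^{\tau\gamma z/(1+\tau)}\prod_i(1+\alpha_iz),\qquad q_{m,n}(z)\to e^{-\gamma z/(1+\tau)}\prod_i(1-\beta_iz)
\end{equation}
locally uniformly in \(\C\). It determines \(A(m,n)\) up to \(o(1)\). Concavity lets us differentiate this relation.

\begin{proposition}\label{prop:ab}
Every function of the class {\rm(i)} belongs to the class {\rm(ii)}, with the same \(P\), \(Q\), and \(h_n\). Moreover, \(n^2a_n\to-\gamma^2/16\).
\end{proposition}
\begin{proof}
By \eqref{AE}, \(A(m,n)\to\sum_i\beta_i+\gamma/(1+\tau)\) as \(m/n\to\tau\). Let \(m/n\to1\), fix \(\epsilon\in(0,1)\), and put \(k=\lfloor\epsilon n\rfloor\). Proposition~\ref{prop:concave} gives
\[
\frac{A(m,n+k)-A(m,n)}k\leq u(m,n)\leq\frac{A(m,n)-A(m,n-k)}k.
\]
After multiplication by \(n\), the two bounds tend to \(\gamma/(4+2\epsilon)\) and \(\gamma/(4-2\epsilon)\). Hence, \(nu(m,n)\to\gamma/4\). Convexity in \(m\) gives \(nv(m,n)\to\gamma/4\) in the same way.

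Since all \(D(m,n)\) are non-zero, \(F\) has an expansion \eqref{CF} whose convergents have numerators \(p_{n,n}\) and denominators \(q_{n,n}\), see \cite[Chapter~4]{BGM}. By \eqref{ej}, the product \(h_0a_1\cdots a_n\) is the coefficient of \(z^{2n+1}\) in \(q_{n,n}F-p_{n,n}\). So the two definitions of \(h_n\) agree by \eqref{leading}, and those of \(P\) and \(Q\) agree by \eqref{AE}. From \eqref{uv} and the linear terms in \eqref{rec} we get
\begin{align*}
a_n&=h_n/h_{n-1}=-u(n,n)v(n+1,n),\\
b_n&=A(n+1,n+1)-A(n,n)=u(n+1,n+1)-v(n+1,n).
\end{align*}
Thus, \(n^2a_n\to-\gamma^2/16\) and \(nb_n\to0\). The series \(\sum b_n\) converges because \(A(n,n)\) does.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pade} and~\ref{thm:aaa} and Their Corollaries}

By Proposition~\ref{prop:ab}, we can assume that \(F\) belongs to the class (ii).

\begin{proof}[Proof of Theorem~\ref{thm:pade}]
Iterating \eqref{eigen} and using that \(J\) is tridiagonal, we see that \(z^{-k}g_j-(J^kg)_j\) is \(Q(z)\) times a polynomial in \(1/z\) of degree at most \(k-1-j\), which is zero if \(k\leq j\). Since \(z^{-2n-1}V_n(z)=\prod_i(1-z_i/z)\), it follows that
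\[
z^{-2n-1}V_n(z)g_j(z)=(Mg)_j(z)+\ell_j(1/z)Q(z),
\]
where \(\ell_j\) is a polynomial of degree at most \(2n-j\) and \(\ell_j=0\) for \(j>2n\). Take \(x\) and \(y\) from Proposition~\ref{prop:matrix}. The sequence \(g_j(z)\) is bounded for each \(z\), so we can multiply by \(x_j\) and sum over \(j\geq n\) to get
\[
z^{-2n-1}V_n(z)\sum_{j\geq n}x_jg_j(z)=\sum_{k=0}^ny_kg_k(z)+\ell(1/z)Q(z),\qquad\deg\ell\leq n.
\]
Multiply this identity by \(z^n/n!\) and use \eqref{gj}. The result is
\begin{equation}\label{remainder}
Q_nP-P_nQ=V_n(z)\sum_{j\geq n}x_j\frac{j!\,h_j}{n!}z^{j-n}e_j(z),
\end{equation}
where
\[
Q_n(z):=\sum_{k=0}^ny_k\frac{k!}{n!}z^{n-k}q_k(z),\qquad P_n(z):=\sum_{k=0}^ny_k\frac{k!}{n!}z^{n-k}p_k(z)-\frac{z^n\ell(1/z)}{n!}.
\]
These are polynomials of degree at most \(n\) that depend continuously on the nodes, and \(Q_n(0)=y_n=1\).

By \eqref{H}, \(|j!h_j/(n!h_n)|=\prod_{i=n+1}^j|ia_i|\leq(C/n)^{j-n}\). Hence, the series in \eqref{remainder} defines an entire function, which equals
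\[
h_n\big(x_ne_n(z)+O(1/n)\big)=h_n(1+o(1))
\]
on compact sets. This proves \eqref{pade} and the third limit in \eqref{limits}. Since \(k!/n!\leq(e/n)^{n-k}\) and the \(q_k\) are locally uniformly bounded, \(Q_n=q_n+O(1/n)\to Q\). As \(|h_n|^{1/n}\to0\), we get from \eqref{remainder} that \((P_n-P)Q\to0\), and so \(P_n\to P\) by the maximum principle. This establishes \eqref{limits}. Division by \(QQ_n\) gives \eqref{error}.

It remains to prove the claims about the degree and uniqueness. By \eqref{limits}, \(P_n\) and \(Q_n\) have no common zeros in \(\{|z|\leq\rho\}\) for large \(n\). So they still satisfy \eqref{pade} after their common factors are canceled. Suppose that \(R_n\) has degree less than \(n\). Then, it is also the approximant \(P_{n-1}/Q_{n-1}\) corresponding to the nodes \(z_0,\ldots,z_{2n-2}\). Evaluating \eqref{error} for both of them at a fixed point \(z_*\) with \(|z_*|>\rho\) and \(Q(z_*)\neq0\), we obtain
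\[
a_n(z_*-z_{2n-1})(z_*-z_{2n})=1+o(1).
\]
This is impossible for large \(n\) because \(a_n\to0\). Thus, \(R_n\) has degree \(n\), and every solution of \eqref{pade} is a constant multiple of \((P_n,Q_n)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aaa}]
Let \(\Delta=\{|z|\leq\rho\}\) be a disk whose interior contains the closed \(\epsilon\)-neighborhood of the convex hull of \(E\). Put \(\omega_n(z):=\prod_{k=0}^n(z-t_k)\). To \(w\in\C^{n+1}\) we attach the polynomials
\[
Q_w(z):=\omega_n(z)\sum_{k=0}^n\frac{w_k}{z-t_k},\qquad P_w(z):=\omega_n(z)\sum_{k=0}^n\frac{w_kF(t_k)}{z-t_k}
\]
and the entire function
\[
\Phi_w(z):=\frac{(Q_wP-P_wQ)(z)}{\omega_n(z)}=Q(z)\sum_{k=0}^nw_kK_F(z,t_k).
\]

For \(S=(s_1,\ldots,s_n)\in\Delta^n\), let \((P_n,Q_n)\) be the normalized pair of Theorem~\ref{thm:pade} with the nodes \(t_0,\ldots,t_n,s_1,\ldots,s_n\). By the Lagrange interpolation formula, it equals \((P_w,Q_w)\) for \(w=w(S)\), where \(w_k(S):=Q_n(t_k)/\omega_n^\prime(t_k)\). The vector \(w(S)\) depends continuously on \(S\). As \(Q\) has no zeros on \(E\), we get from \eqref{limits} that the entries of \(w(S)\) are non-zero for large \(n\) and that
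\[
\|w(S)\|^2=(1+o(1))\sum_{k=0}^n\left|\frac{Q(t_k)}{\omega_n^\prime(t_k)}\right|^2.
\]
Moreover, on \(\Delta\),
\begin{equation}\label{Phi}
\Phi_{w(S)}(z)=(1+o(1))h_n\pi_S(z),\qquad\pi_S(z):=\prod_{i=1}^n(z-s_i).
\end{equation}
Consequently,
\begin{equation}\label{RS}
\mathcal R(w(S))=(1+o(1))\,\kappa_n\int\left|\frac{\pi_S}Q\right|^2d\nu_n,
\end{equation}
where \(\kappa_n>0\) does not depend on \(S\), and \(o(1)\) is uniform in \(S\), \(T_n\), and \(\nu_n\). The integral is positive by \eqref{data}.

Let \(S\) minimize \(\mathcal R(w(S))\) over the compact set \(\Delta^n\). We locate its points as in Fej\'er's theorem on the zeros of extremal polynomials. Suppose that some \(s_i\) is at distance more than \(\epsilon\) from the convex hull of \(E\), and let \(s^\prime\) be the nearest point of the hull. For \(z\in E\),
\[
|z-s^\prime|^2\leq|z-s_i|^2-\epsilon^2\leq\Big(1-\frac{\epsilon^2}{4\rho^2}\Big)|z-s_i|^2.
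\]
By \eqref{RS}, replacing \(s_i\) with \(s^\prime\) decreases \(\mathcal R(w(S))\) when \(n\) is large, a contradiction. Thus, all the points of \(S\) lie within distance \(\epsilon\) of the hull, and in particular in the interior of \(\Delta\).

By \eqref{Phi} and Rouch\'e's theorem, for every \(w\) close to \(w(S)\) the function \(\Phi_w\) has \(n\) zeros in \(\Delta\), which form a tuple \(S^\prime\). Then, \((P_w,Q_w)\) solves \eqref{pade} with the nodes from \(T_n\) and \(S^\prime\). The uniqueness part of Theorem~\ref{thm:pade} shows that \(w\) is a multiple of \(w(S^\prime)\). Hence, \(w(S)\) is a local minimizer of \(\mathcal R\) on \(\C^{n+1}\setminus\{0\}\). But \(\mathcal R\) is the Rayleigh quotient of a Hermitian matrix, and every local minimizer of such a quotient is a global one.

The global minimizers are the non-zero vectors of an eigenspace \(L\). Consider the set of those lines in \(L\) that are spanned by vectors \(w(S)\), \(S\in\Delta^n\). We have just shown that it is non-empty and open in the projectivization of \(L\). It is also closed, because \(\Delta^n\) is compact. Hence, it contains every line in \(L\). Since \(Q_{w(S)}(0)=1\), the linear functional \(w\mapsto Q_w(0)\) vanishes on \(L\) only at the origin. So \(\dim L=1\), and the AAA approximant is \(P_{w(S)}/Q_{w(S)}\).
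\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:greedy}]
Write \(c:=\cp E>0\). We use the following standard facts \cite{ST}. Every monic polynomial of degree \(k\) has norm at least \(c^k\) on \(E\). The Chebyshev polynomial of degree \(k\) has norm \(c^ke^{o(k)}\), and its zeros lie in the convex hull of \(E\). Since \(E\) is a continuum, the logarithmic potential of its equilibrium measure equals \(\log(1/c)\) everywhere on \(E\).

Let \(\pi_n:=\pi_S\) be the polynomial of the additional nodes of \(R_n\). By \eqref{error},
\begin{equation}\label{aaa-error}
|F-R_n|\asymp|h_n||\omega_n\pi_n|\quad\text{on }E.
\end{equation}
The assumption on \(\nu_n\) and a comparison with the Chebyshev polynomial in \eqref{RS} give \(\|\pi_n\|_E\leq c^ne^{o(n)}\). By \eqref{aaa-error} and the greedy rule,
\[
|\omega_n(t_{n+1})|\,\|\pi_n\|_E\geq C^{-1}\|\omega_n\pi_n\|_E\geq C^{-1}c^{2n+1}.
\]
Hence, \(|\omega_n(t_{n+1})|\geq c^ne^{-o(n)}\), and therefore
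\[
\prod_{0\leq i<j\leq n}|t_i-t_j|\geq c^{n^2/2}e^{-o(n^2)}.
\]
As for Fekete points, this implies that every weak\(^*\) limit of the normalized counting measures of \(T_n\) has logarithmic energy at most \(\log(1/c)\), and so is the equilibrium measure. The principle of descent then gives \(\|\omega_n\|_E\leq c^ne^{o(n)}\). Thus,
\begin{equation}\label{upper}
\mathcal E_n(F,E)\leq\|F-R_n\|_E\leq|h_n|c^{2n}e^{o(n)}.
\end{equation}

For the lower bound, let \(r=p/q\) be a rational function of degree at most \(n\), in lowest terms, with no poles on \(E\). Let \(\zeta_0,\ldots,\zeta_{2n+1}\) be Fekete points of \(E\), numbered so that \(|q(\zeta_0)|=\max_i|q(\zeta_i)|\), and put \(\Omega(z):=\prod_i(z-\zeta_i)\). By their extremal property,
\[
|\Omega^\prime(\zeta_i)|=\|\Omega(z)/(z-\zeta_i)\|_E\geq c^{2n+1}.
\]
Let \((P_n,Q_n)\) be the pair of Theorem~\ref{thm:pade} with the nodes \(\zeta_1,\ldots,\zeta_{2n+1}\). The polynomial
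\[
W:=qP_n-pQ_n=qQ_n(F-r)-q(Q_nF-P_n)
\]
has degree at most \(2n\), so \(\sum_iW(\zeta_i)/\Omega^\prime(\zeta_i)=0\). Using \eqref{limits}, we can write this as
\[
(1+o(1))\frac{h_nq(\zeta_0)}{Q(\zeta_0)}=\sum_{i=0}^{2n+1}\frac{q(\zeta_i)Q_n(\zeta_i)(F-r)(\zeta_i)}{\Omega^\prime(\zeta_i)}.
\]
Hence, \(|h_n|\leq Cn\,c^{-2n-1}\|F-r\|_E\), where \(C\) does not depend on \(r\) or \(n\). Together with \eqref{upper}, this proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
Let \(V_n\) be the monic polynomial of degree \(2n+1\) that minimizes \(\|V_n/Q^2\|_I\). Its zeros lie in \(I\), and \(V_n/Q^2\) attains the values \(\pm\|V_n/Q^2\|_I\) with alternating signs at \(2n+2\) points of \(I\). By Bernstein's theorem on Chebyshev polynomials with a positive weight, see \cite[Appendix~A]{Ach},
\[
\|V_n/Q^2\|_I=(2+o(1))\left(\frac{x_2-x_1}4\right)^{2n+1}\exp\left(-\frac2\pi\int_I\frac{\log|Q(x)|\,dx}{\sqrt{(x-x_1)(x_2-x)}}\right).
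\]
Take the zeros of \(V_n\) as the nodes. The approximant \(R_n\) is real by uniqueness, and \eqref{error} gives the required upper bound. It also shows that \(F-R_n\) takes values of alternating signs and of modulus \((1+o(1))|h_n|\|V_n/Q^2\|_I\) at the above \(2n+2\) points. If a real rational function \(r\) of degree at most \(n\) had a smaller error at all these points and no poles on \(I\), then \(r-R_n\) would change sign \(2n+1\) times. This is impossible, as its numerator has degree at most \(2n\).
\end{proof}

\end{document}
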